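\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\lipa}{\operatorname{lip}_a}
\newcommand{\Lbs}{{\rm Lip}_{bs}}
\newcommand{\Po}{{\rm P}^+}
\newcommand{\En}{{\rm E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

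\title{Approximation by closed Sobolev extension sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $1\le p<\infty$ for which the bounded open subsets of every
metric measure space can be approximated from inside, in measure, by closed
$W^{1,p}$-extension sets. For $p=1$ the approximation is always possible. The sets are
selected by a one-sided minimization of the cost of cutting off in their complement. For
$p>1$ it fails, even in a compact, geodesic and Ahlfors regular space: we construct such a
space in which all small closed $W^{1,p}$-extension sets have measure zero.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments about Sobolev functions on an irregular open set begin by passing to a
slightly smaller set from which the functions can be extended to the whole space. In
Euclidean spaces smooth domains serve this purpose. In metric spaces their role is taken by
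uniform domains. Rajala \cite{R} showed that in a doubling quasiconvex metric space every
bounded domain can be approximated by uniform domains. By a theorem of Bj\"orn and
Shanmugalingam \cite{BS}, these are $W^{1,p}$-extension domains when the measure is
doubling and a $(1,p)$-Poincar\'e inequality holds.

Without structural assumptions on the space, the only approximation theorem known to us
concerns functions of bounded variation. It is due to Koivu, Lu\v{c}i\'c and Rajala.

\begin{theorem}[\cite{KLR}]\label{thm:KLR}
Given a bounded open subset $\Omega$ of a metric measure space $(\X,\sfd,\mm)$ and
$\varepsilon>0$, one can find a closed set $G\subset\Omega$ with
$\mm(\Omega\setminus G)<\varepsilon$ for which extension by zero is bounded from $BV(G)$
to $BV(\X)$.
\end{theorem}

A Sobolev function cannot in general be extended by zero. The corresponding problem for
Sobolev spaces, which goes back to \cite{KLR}, is the following.

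\begin{question}\label{q:main}
Let $1\le p<\infty$. In the absence of a Poincar\'e inequality, can bounded open sets still
be approximated from inside by closed $W^{1,p}$-extension sets?
\end{question}

For $p=1$ one might hope to upgrade the extension property in Theorem \ref{thm:KLR}. The
passage from $BV$ to $W^{1,1}$ was studied for open sets in \cite{GR,CKR}, and for closed
sets by Caputo, Koivu, Lu\v{c}i\'c and Rajala \cite{CKLR}. They carry it out for compact
planar sets with finitely many complementary components; see \cite{GR26} for planar sets
that support a Poincar\'e inequality. However, they also show that in a general metric
measure space a closed $BV$-extension set need not be a $W^{1,1}$-extension set. Thus
Theorem \ref{thm:KLR} does not answer Question \ref{q:main} for any exponent.

We answer the question for all $p$. The answer is positive precisely when $p=1$.

\begin{theorem}\label{thm:one}
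Let $(\X,\sfd,\mm)$ be a metric measure space, let $\Omega\subset\X$ be bounded and open,
and let $\varepsilon>0$. Then $\Omega$ contains a closed $W^{1,1}$-extension set $G$ with
$\mm(\Omega\setminus G)<\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:p}
There is a compact, geodesic, Ahlfors regular metric measure space $(\X,\sfd,\mm)$ with the
following property. If $G\subset\X$ is closed, $\mm(G)>0$ and $\diam G<1$, then $G$ is not a
$W^{1,p}$-extension set for any $1<p<\infty$. In fact, there is no bounded extension
operator from $W^{1,q}(G)$ to $W^{1,p}(\X)$ for any $1<p\le q<\infty$.
\end{theorem}

The sets in Theorem \ref{thm:one} also satisfy the conclusion of Theorem \ref{thm:KLR}
(Remark \ref{rem:BV}). They cannot in general be chosen open, or chosen to contain $\Omega$
(Example \ref{ex:open}). The space in Theorem \ref{thm:p} satisfies all the assumptions of
\cite{R,BS} except for the Poincar\'e inequality, and no closed set of positive measure
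inside a ball of radius $1/4$ is an extension set in it. We now describe the two proofs.

\subsection*{Moving the jump into the complement}

The idea behind Theorem \ref{thm:one} is taken from \cite{CKLR}, which in turn builds on
\cite{GR}. A $BV$-extension fails to be Sobolev because it jumps on the boundary of the set.
One repairs this by moving the jump into the complement at a controlled cost, and the coarea
formula reduces the control to an estimate for level sets. In \cite{CKLR} that estimate
comes from the local quasiconvexity of the complementary components in the plane.

No such geometry is available here, but we are free to choose the set. We therefore take
the cost of the displaced jump as the quantity to be minimized, in place of the perimeter
used in \cite{KLR}. We call it the outer perimeter. Unlike the perimeter, it is sensitive to
null sets and is not lower semicontinuous in $L^1$. It is lower semicontinuous along
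\emph{decreasing} sequences of closed sets, and this suffices to find a set that is minimal
among its own subsets. Comparison with level sets then gives a trace inequality for the
displaced jump, from which we build the extension.

\subsection*{Gluing just outside every closed set}

For $p>1$, changing a function by one across a gap of width $\delta$ has energy of order
$\delta^{1-p}$. Suppose that two sheets of the space are separate over $G$, but are glued
together at distance $\delta$ from $G$. The function that equals $1$ on one sheet and $-1$ on
the other has no energy in $G$, and for small $\delta$ it is expensive to extend. We modify
Laakso's construction \cite{L} so that this happens for every small closed set $G$ and for
arbitrarily small $\delta$. Further gluings, placed where Sobolev functions do not detect
them, make the space quasiconvex.

\section{Preliminaries}\label{sec:prelim}

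\noindent{\bf General notation.}
By a metric measure space $(\X,\sfd,\mm)$ we mean a complete separable metric space with a
Borel measure that gives finite mass to bounded sets. It is \emph{Ahlfors $Q$-regular} if
$\mm(B(x,r))$ is comparable to $r^Q$ for all $x\in\X$ and $0<r\le\diam\X$. It is
\emph{quasiconvex} if any two points $x,x'$ are joined by a curve of length at most
$C\sfd(x,x')$.

We write $\Lbs(\X)$ for the Lipschitz functions with bounded support, and $\lipa f(x)$ for
the limit, as $r\to0$, of the Lipschitz constant of $f$ on $B(x,r)$. The function $\lipa f$
is upper semicontinuous. For Lipschitz $f,g\colon\X\to\R$ and $\theta\colon\R\to\R$ we have,
at every point,
\begin{equation}\label{eq:rules}
\begin{gathered}
\lipa(f+g)\le\lipa f+\lipa g,\qquad \lipa(fg)\le|f|\lipa g+|g|\lipa f,\\
\lipa(\theta\circ f)\le\big((\lipa\theta)\circ f\big)\lipa f .
\end{gathered}
\end{equation}

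We use two consequences of the Dunford--Pettis theorem. Let $(g_k)$ converge weakly in
$L^1(\mm)$. Then $(g_k)$ is uniformly integrable, and every sequence $(f_k)$ with
$0\le f_k\le g_k$ has a weakly convergent subsequence.

\medskip
\noindent{\bf Sobolev spaces and extension sets.}

\begin{definition}[The space $W^{1,p}(\X)$]\label{def:W}
Let $1\le p<\infty$. A function $u\in L^p(\mm)$ belongs to $W^{1,p}(\X)$ if there are
$u_k\in\Lbs(\X)$ and $g\in L^p(\mm)$ such that $u_k\to u$ in $L^p(\mm)$ and
$\lipa u_k\rightharpoonup g$ weakly in $L^p(\mm)$. We let $\En_{p,\X}(u)$ be the infimum of
$\|g\|_{L^p(\mm)}$ over all such $g$, and we set
\[
\|u\|_{W^{1,p}(\X)}=\|u\|_{L^p(\mm)}+\En_{p,\X}(u).
\]
For a closed set $G\subset\X$, the space $W^{1,p}(G)$ and the quantity $\En_{p,G}$ are
defined in the same way with $\mm|_G$ in place of $\mm$.
\end{definition}

For every $1\le p<\infty$, this space coincides with the Newtonian space and with the space
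defined by test plans, and $\En_{p,\X}(u)$ is the $L^p$-norm of the minimal weak upper
gradient \cite{AILP,EB}. Moreover, a Lipschitz function on $G$ has a Lipschitz extension to
$\X$ with the same values of $\lipa$ on $G$ \cite{DGP}. Hence $W^{1,p}(G)$ is the Sobolev
space of $(G,\sfd,\mm|_G)$, and our spaces are those of \cite{CKLR}. The proofs of Theorems
\ref{thm:one} and \ref{thm:p} use only Definition \ref{def:W}. For an open set $O$, which
appears only in Example \ref{ex:open} and at the end of Section \ref{sec:p}, we let
$W^{1,p}(O)$ be the Newtonian space of $O$.

\begin{definition}[Extension set]
An open or closed set $A\subset\X$ is a \emph{$W^{1,p}$-extension set} if there is a constant
$C$ such that every $u\in W^{1,p}(A)$ agrees $\mm$-a.e.\ on $A$ with some
$v\in W^{1,p}(\X)$ satisfying $\|v\|_{W^{1,p}(\X)}\le C\|u\|_{W^{1,p}(A)}$.
\end{definition}

As in \cite{CKLR}, the operator $u\mapsto v$ is not required to be linear. Bounded extension
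operators from $W^{1,q}(A)$ to $W^{1,p}(\X)$ are understood in the same sense.

\section{$W^{1,1}$-extension sets in general metric measure spaces}\label{sec:one}

Throughout this section $(\X,\sfd,\mm)$ is an arbitrary metric measure space.

\subsection{Outer perimeter}

The following quantity measures the cost of cutting off a set without changing anything on
the set itself. It is bounded by the lower outer Minkowski content, whose relation to the
perimeter is studied in \cite{ADG}.

\begin{definition}[Outer perimeter]
For a bounded closed set $F\subset\X$ and $\eta>0$, let
\[
\mathcal A(F,\eta)=\Big\{\varphi\in\Lbs(\X):\ 0\le\varphi\le1,\ \ \varphi=1\text{ on }F,\ \
\int_{\X\setminus F}\varphi\d\mm\le\eta\Big\}.
\]
We define
\[
\Po_\eta(F)=\inf_{\varphi\in\mathcal A(F,\eta)}\int_\X\lipa\varphi\d\mm,
\qquad \Po(F)=\sup_{\eta>0}\Po_\eta(F)=\lim_{\eta\downarrow0}\Po_\eta(F).
\]
\end{definition}

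The class $\mathcal A(F,\eta)$ is not empty, since it contains
$(1-\dist(\cdot,F)/\delta)_+$ for small $\delta>0$.

\begin{lemma}\label{lem:lsc}
If $F_1\supset F_2\supset\cdots$ are bounded closed sets and $F=\bigcap_kF_k$, then
$\Po(F)\le\liminf_k\Po(F_k)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. For large $k$ we have $\mm(F_k\setminus F)\le\eta/2$. Since $F\subset F_k$, this
gives $\mathcal A(F_k,\eta/2)\subset\mathcal A(F,\eta)$, and so $\Po_\eta(F)\le\Po(F_k)$. Let
$k\to\infty$ and then $\eta\to0$.
\end{proof}

We select the set $G$ by the procedure in the proof of Ekeland's variational principle
\cite{E}, applied to the order given by inclusion.

\begin{proposition}\label{prop:select}
Let $\Omega\subset\X$ be bounded and open, and let $\varepsilon>0$. There are $\lambda>0$ and
a closed set $G\subset\Omega$ such that $\mm(\Omega\setminus G)<\varepsilon$,
$\Po(G)<\infty$, and
\begin{equation}\label{eq:submin}
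\Po(G)\le\Po(F)+\lambda\,\mm(G\setminus F)\qquad\text{for every closed set }F\subset G.
\end{equation}
\end{proposition}

\begin{proof}
If $\Omega=\X$, take $G=\X$, for which $\Po(G)=0$. Assume from now on that $\Omega\ne\X$.

\textsc{Step 1} (A set of finite outer perimeter):
Let $\rho=\dist(\cdot,\X\setminus\Omega)$. The image of $\mm|_\Omega$ under $\rho$ is a finite
measure on $(0,\infty)$, so it has a finite derivative at almost every point. Choose such a
point $r>0$ with $\mm(\{0<\rho<r\})<\varepsilon/2$, and set $F_0=\{\rho\ge r\}$. For
$0<\delta<r$ the function $\varphi_\delta=\min\{1,(\rho-r+\delta)_+/\delta\}$ equals $1$ on
$F_0$, and
\[
\int_\X\lipa\varphi_\delta\d\mm\le\frac{\mm(\{r-\delta\le\rho\le r\})}{\delta},
\qquad
\int_{\X\setminus F_0}\varphi_\delta\d\mm\le\mm(\{r-\delta<\rho<r\}).
\]
As $\delta\to0$, the first bound stays bounded and the second tends to zero. Thus
$\Po(F_0)<\infty$. Fix $\lambda>2\Po(F_0)/\varepsilon$.

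\textsc{Step 2} (Selection):
For closed subsets of $F_0$, write $F'\preceq F$ if
\[
F'\subset F\qquad\text{and}\qquad\Po(F')+\lambda\,\mm(F\setminus F')\le\Po(F).
\]
This relation is reflexive and transitive. Choose inductively $F_{k+1}\preceq F_k$ with
\begin{equation}\label{eq:greedy}
\Po(F_{k+1})\le\inf\{\Po(F):F\preceq F_k\}+2^{-k},
\end{equation}
and let $G=\bigcap_kF_k$. For $l\ge k$ we have $F_l\preceq F_k$. Letting $l\to\infty$ and
using Lemma \ref{lem:lsc}, we obtain $G\preceq F_k$ for every $k$. For $k=0$ this gives
$\Po(G)<\infty$ and $\mm(F_0\setminus G)\le\Po(F_0)/\lambda<\varepsilon/2$. Hence
$\mm(\Omega\setminus G)<\varepsilon$.

Suppose that \eqref{eq:submin} fails for some $F$. Then $\Po(F)<\Po(G)$, and
$F\preceq G\preceq F_k$ for every $k$. By \eqref{eq:greedy},
\[
\Po(G)\le\Po(F_{k+1})\le\Po(F)+2^{-k}\qquad\text{for every }k,
\]
which is a contradiction.
\end{proof}

\subsection{A trace inequality}

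Let $G$ be a bounded closed set with $\Po(G)<\infty$ that satisfies \eqref{eq:submin}. We fix
functions $\varphi_n\in\mathcal A(G,1/n)$ with $\int_\X\lipa\varphi_n\d\mm\to\Po(G)$. For a
bounded Lipschitz function $f$ we define
\[
\tau(f)=\limsup_{n\to\infty}\int_\X|f|\lipa\varphi_n\d\mm .
\]
This is the cost of letting $f$ drop to zero just outside $G$. The functional $\tau$ is a
seminorm, it is monotone in $|f|$, and $\tau(1)=\Po(G)$. The next lemma bounds it by
integrals over $G$ alone.

\begin{lemma}\label{lem:trace}
For every $f\in\Lbs(\X)$,
\begin{equation}\label{eq:trace}
\tau(f)\le\int_G\lipa f\d\mm+\lambda\int_G|f|\d\mm .
\end{equation}
\end{lemma}

\begin{proof}
Since $\lipa|f|\le\lipa f$, we may assume that $f\ge0$. Consider the measures
\[
\alpha_n=f_\#(\lipa\varphi_n\,\mm),\qquad\beta=f_\#(\lipa f\,\mm|_G)
\]
on the compact interval $[0,\sup f]$. Pass to a subsequence along which the upper limit
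defining $\tau(f)$ is a limit and $\alpha_n$ converges weakly to a measure $\alpha$. Then
$\alpha$ has total mass $\Po(G)$, and
\begin{equation}\label{eq:layer}
\tau(f)=\int s\d\alpha(s)=\int_0^\infty\alpha((t,\infty))\d t .
\end{equation}
For almost every $t>0$ the limit
$\beta'(t)=\lim_{\delta\downarrow0}\delta^{-1}\beta([t,t+\delta])$ exists and is finite, and
$\int_0^\infty\beta'(t)\d t\le\int_G\lipa f\d\mm$. Fix such a $t$. We estimate the outer
perimeter of the closed set $F_t=G\cap\{f\le t\}$.

Let $\theta_\delta\colon\R\to[0,1]$ equal $1$ on $(-\infty,t]$, vanish on
$[t+\delta,\infty)$, and be affine in between. The function
$\psi_{n,\delta}=\varphi_n\,\theta_\delta(f)$ equals $1$ on $F_t$, and
\[
\int_{\X\setminus F_t}\psi_{n,\delta}\d\mm\le\frac1n+\mm(G\cap\{t<f<t+\delta\}).
\]
Given $\eta>0$, it therefore belongs to $\mathcal A(F_t,\eta)$ for all small $\delta$ and
large $n$. By \eqref{eq:rules},
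\[
\lipa\psi_{n,\delta}\le\theta_\delta(f)\lipa\varphi_n
+\frac1\delta\,\varphi_n\,\chi_{\{t\le f\le t+\delta\}}\lipa f .
\]
We integrate and let $n\to\infty$. Since $\varphi_n\to\chi_G$ in $L^1(\mm)$ and $\lipa f$ is
bounded, we get
\[
\Po_\eta(F_t)\le\int\theta_\delta\d\alpha+\frac{\beta([t,t+\delta])}{\delta}.
\]
Letting $\delta\to0$ and then $\eta\to0$ gives $\Po(F_t)\le\alpha([0,t])+\beta'(t)$. Now
\eqref{eq:submin} yields
\[
\alpha((t,\infty))=\Po(G)-\alpha([0,t])\le\beta'(t)+\lambda\,\mm(G\cap\{f>t\}).
\]
Integrating in $t$ and using \eqref{eq:layer}, we obtain \eqref{eq:trace}.
\end{proof}

An approximating sequence in Definition \ref{def:W} need not converge in the Sobolev norm, so
\eqref{eq:trace} cannot be applied directly to its differences. Uniform integrability makes
up for this.

\begin{lemma}\label{lem:cauchy}
Let $u_k\in\Lbs(\X)$. Suppose that $(u_k)$ converges in $L^1(\mm|_G)$ and that $(\lipa u_k)$
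converges weakly in $L^1(\mm|_G)$. Then $\tau(u_k-u_l)\to0$ as $k,l\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $f=u_k-u_l$. We have $|f|\le\delta+(|f|-\delta)_+$, and the last
function vanishes on the open set $\{|f|<\delta\}$. Applying Lemma \ref{lem:trace} to it, we
find
\[
\tau(f)\le\delta\,\Po(G)+\int_{G\cap\{|f|\ge\delta\}}(\lipa u_k+\lipa u_l)\d\mm
+\lambda\int_G|f|\d\mm .
\]
As $k,l\to\infty$, the measure of $G\cap\{|f|\ge\delta\}$ tends to zero. By uniform
integrability so does the second term, and the third tends to zero by assumption. Since
$\delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{From the trace inequality to $W^{1,1}$-extension}

We cut off the successive differences of an approximating sequence closer and closer to $G$.
This is the device that Gagliardo \cite{G} used to extend integrable boundary values.

\begin{proposition}\label{prop:ext}
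Let $G$ be a bounded closed set with $\Po(G)<\infty$ that satisfies \eqref{eq:submin}. For
every $u\in W^{1,1}(G)$ and $\eta>0$ there is $v\in W^{1,1}(\X)$ such that $v=u$ $\mm$-a.e.\
on $G$ and
\[
\int_{\X\setminus G}|v|\d\mm\le\eta,\qquad
\En_{1,\X}(v)\le2\,\En_{1,G}(u)+\lambda\|u\|_{L^1(\mm|_G)}+6\eta .
\]
\end{proposition}

\begin{proof}
\textsc{Step 1} (Construction of $v$):
Choose $u_k\in\Lbs(\X)$ with $u_k\to u$ and $\lipa u_k\rightharpoonup g$ in $L^1(\mm|_G)$,
where $\int_Gg\d\mm\le\En_{1,G}(u)+\eta$. Set $w_1=u_1$ and $w_k=u_k-u_{k-1}$ for $k\ge2$. By
Lemmas \ref{lem:trace} and \ref{lem:cauchy}, after passing to a subsequence of $(u_k)$ we
have
\begin{equation}\label{eq:tausum}
\tau(w_1)\le\int_Gg\d\mm+\lambda\|u\|_{L^1(\mm|_G)}+\eta,\qquad\sum_{k\ge2}\tau(w_k)\le\eta .
\end{equation}
The functions $w_k$ and $\lipa w_k$ are bounded. We can therefore choose $n_k$ so large that
$\zeta_k=\varphi_{n_k}$ satisfies
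\begin{equation}\label{eq:zeta}
\int_\X|w_k|\lipa\zeta_k\d\mm\le\tau(w_k)+2^{-k}\eta,\qquad
\int_{\X\setminus G}\zeta_k\,(|w_k|+\lipa w_k)\d\mm\le2^{-k}\eta .
\end{equation}
Define
\[
v_N=\sum_{k=1}^N\zeta_kw_k=u_N-\sum_{k=1}^N(1-\zeta_k)w_k\in\Lbs(\X).
\]
On $G$ we have $v_N=u_N$. On $\X\setminus G$ the series converges absolutely in $L^1$ by
\eqref{eq:zeta}. Hence $v_N$ converges in $L^1(\mm)$ to a function $v$ with $v=u$ on $G$ and
$\int_{\X\setminus G}|v|\d\mm\le\eta$.

\textsc{Step 2} (Sobolev estimate):
Let
\[
h=\sum_{k=1}^\infty\big(|w_k|\lipa\zeta_k+\chi_{\X\setminus G}\,\zeta_k\lipa w_k\big).
\]
By \eqref{eq:tausum} and \eqref{eq:zeta},
\[
\int_\X h\d\mm\le\int_Gg\d\mm+\lambda\|u\|_{L^1(\mm|_G)}+4\eta .
\]
We apply \eqref{eq:rules} to the first expression for $v_N$ at points of $\X\setminus G$, and
to the second at points of $G$, where every $1-\zeta_k$ vanishes. This gives
\[
\lipa v_N\le\chi_G\lipa u_N+h\qquad\text{on }\X .
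\]
The right-hand side converges weakly in $L^1(\mm)$ to $\chi_Gg+h$. Thus a subsequence of
$(\lipa v_N)$ converges weakly to a function that is at most $\chi_Gg+h$. It follows that
$v\in W^{1,1}(\X)$ and $\En_{1,\X}(v)\le\int_Gg\d\mm+\int_\X h\d\mm$, which is the required
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $G$ and $\lambda$ be given by Proposition \ref{prop:select}. We extend $u=0$ by zero. For
any other $u\in W^{1,1}(G)$ we apply Proposition \ref{prop:ext} with
$\eta=\|u\|_{L^1(\mm|_G)}$. The resulting extension satisfies
$\|v\|_{W^{1,1}(\X)}\le(\lambda+8)\|u\|_{W^{1,1}(G)}$.
\end{proof}

\begin{remark}\label{rem:BV}
For $f\in\Lbs(\X)$ we have $\varphi_nf\to\chi_Gf$ in $L^1(\mm)$. By \eqref{eq:rules} and Lemma
\ref{lem:trace}, the total variation of $\chi_Gf$ in $\X$ is at most
$2\int_G\lipa f\d\mm+\lambda\int_G|f|\d\mm$. By relaxation, extension by zero is bounded from
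$BV(G)$ to $BV(\X)$. Thus the same set $G$ works in Theorems \ref{thm:KLR} and \ref{thm:one}.
\end{remark}

The next example shows that the approximation has to be made by closed sets, and from inside.

\begin{example}\label{ex:open}
Let $\X=[0,1]^2$ with the Euclidean distance, let $(y_k)$ be a dense sequence of distinct
points in $[0,1]$, and let $L_k=[0,1]\times\{y_k\}$. We consider the finite measure
\[
\mm=\sum_{k=1}^\infty c_k\,e^{kx}\,\mathcal H^1|_{L_k},\qquad c_k=(2e)^{-k},
\]
and the open set $\Omega=\{x<1/2\}$. We claim that, for every $1\le p<\infty$, no nonempty
open subset of $\Omega$ is a $W^{1,p}$-extension set, and the only closed $W^{1,p}$-extension
set containing $\Omega$ is $\X$.

Here we use the Newtonian description of the spaces. A nonconstant rectifiable curve that is
not contained in any $L_k$ has positive length in the null set $\X\setminus\bigcup_kL_k$, so
such curves form a family of zero modulus. On the other hand, every nondegenerate segment in
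$L_k$ has positive modulus. Hence each $v\in W^{1,p}(\X)$ is absolutely continuous on $L_k$,
with derivative bounded by its minimal weak upper gradient.

Let $A$ be an open or closed extension set, with constant $C$, that contains a product
$I\times J$ of nonempty open intervals. For $y_k\in J$ let $A_k=\{x:(x,y_k)\in A\}$, and let
$b_k$ be the right endpoint of the component of $A_k$ that contains $I$. If $b_k<1$, there is
a point $z\in[0,1]\setminus A_k$ with $b_k\le z\le b_k+1/k$. Let $u$ be the characteristic
function of $A\cap([0,z)\times\{y_k\})$. It is locally constant on $A\cap L_k$ and vanishes
off $L_k$, so its weak upper gradient is zero and
\[
\|u\|_{W^{1,p}(A)}^p\le\frac{c_k\,e^{kb_k+1}}{k}.
\]
Its extension $v$ satisfies $v(b_k,y_k)=1$. Therefore
\[
1\le\frac1{1-b_k}\int_{b_k}^1\big(|v|+|\partial_xv|\big)(x,y_k)\d x
\le\frac{\|v\|_{W^{1,p}(\X)}}{(1-b_k)\,(c_ke^{kb_k})^{1/p}}
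\le\frac{C}{1-b_k}\Big(\frac ek\Big)^{1/p}.
\]
Thus $b_k\to1$ along the indices with $y_k\in J$. By density, $\overline A$ contains
$[x_0,1]\times J$ for every $x_0\in I$. Both claims follow.
\end{example}

\section{$W^{1,p}$-extension sets in a geodesic Ahlfors regular space}\label{sec:p}

In this section we prove Theorem \ref{thm:p}. As in Laakso's construction \cite{L}, we start
from a Cantor set of sheets and glue them in pairs at dyadic heights. The difference is that
at each level the gluing is omitted over a prescribed open set, except along finitely many
fibres of an auxiliary factor.

\subsection{Construction of the space}

The auxiliary factor is the standard Sierpi\'nski carpet $S\subset[0,1]^2$, with the Euclidean
distance and its natural self-similar probability measure $\mu$. Recall that $S$ is
quasiconvex and that $\mu$ is Ahlfors $\kappa$-regular with $\kappa=\log8/\log3$. We use $S$
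because its finite subsets can be cut off at no cost, whatever the exponent.

\begin{lemma}\label{lem:carpet}
Let $N\subset S$ be finite and nonempty, let $1\le q<\infty$, and let $\eta>0$. There is a
Lipschitz function $\psi\colon S\to[0,1]$ that vanishes in a neighbourhood of $N$ and
satisfies
\[
\mu(\{\psi\ne1\})<\eta,\qquad\int_S(\lipa\psi)^q\d\mu<\eta .
\]
\end{lemma}

\begin{proof}
Let $N'$ and $\mu'$ be the projections of $N$ and $\mu$ to the first coordinate axis. Under
$\mu'$ the ternary digits are independent, with probabilities $3/8$, $2/8$, $3/8$. So $\mu'$
has no atoms and, by the law of large numbers, it is singular with respect to $\mathcal L^1$.
Choose $\delta>0$ with $\mu'(\{\dist(\cdot,N')\le3\delta\})<\eta$. Then choose an open set
$V\subset\R$ with $\mathcal L^1(V)<\delta$ and $\mu'(\R\setminus V)<\eta\delta^q$. The function
\[
g(x)=\min_{a\in N'}\Big|\int_a^x\chi_{\R\setminus V}\d\mathcal L^1\Big|
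\]
is $1$-Lipschitz and locally constant on $V$, and
$\dist(x,N')-\delta\le g(x)\le\dist(x,N')$. For $s=(s_1,s_2)\in S$ we take
$\psi(s)=\min\{1,(g(s_1)/\delta-1)_+\}$.
\end{proof}

Let $M=[0,1]\times S$, with the maximum $\sfd_M$ of the distances of the two factors. We
write its points as $b=(t,s)$. Let $Y=\{0,1\}^{\N}$ carry the uniform product probability
measure $\nu$. We set
\[
Z=M\times Y,\qquad\pi=\mathcal L^1\otimes\mu\otimes\nu,
\]
and we fix any metric inducing the product topology of $Z$. The map that changes the $j$-th
coordinate of $y\in Y$ is denoted by $\sigma_j$, and it acts on $Z$ in the obvious way.

Fix a countable base of open sets for $M$. Call a subset of $Z$ \emph{elementary} if it is a
finite, possibly empty, union of products of a member of this base and a cylinder in $Y$.
There are countably many elementary sets. Each is open and depends on only finitely many
coordinates of $y$. We can therefore choose a sequence $(U_j)_{j\ge1}$ of elementary sets such
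that
\begin{enumerate}
\item[(U1)] every elementary set occurs infinitely often in the sequence;
\item[(U2)] whether $(b,y)\in U_j$ depends only on $b$ and $y_1,\dots,y_{j-1}$.
\end{enumerate}
Indeed, it is enough to list the elementary sets with infinite repetition, inserting copies of
the empty set whenever (U2) requires a delay.

Let $D_j$ be the set of odd multiples of $2^{-j}$ in $[0,1]$. Every point of $[0,1]$ is within
distance $2^{-j}$ of $D_j$, and
\begin{equation}\label{eq:Dsep}
\dist(D_i,D_j)\ge2^{-j}\qquad\text{for }i<j .
\end{equation}
Choose finite sets $N_j\subset S$ such that every point of $S$ is within distance $2^{-j}$ of
$N_j$. For $y\in Y$ we define the closed gluing sets and their distance functions by
\[
W_j(y)=\{(t,s)\in D_j\times S:\ s\in N_j\ \text{ or }\ (t,s,y)\notin U_j\},
\qquad a_j(b,y)=\dist(b,W_j(y)).
\]
The function $a_j$ is $1$-Lipschitz in $b$, and it depends on $y$ only through
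$y_1,\dots,y_{j-1}$. Since $D_j\times N_j\subset W_j(y)\subset D_j\times S$,
\begin{equation}\label{eq:aj}
\dist(t,D_j)\le a_j(b,y)\le2^{-j}.
\end{equation}
Hence the map
\[
\Phi\colon Z\to M\times\ell^\infty,\qquad
\Phi(b,y)=\Big(b,\big((-1)^{y_j}a_j(b,y)\big)_{j\ge1}\Big),
\]
is continuous. We define
\[
\X=\Phi(Z),\qquad\mm=\Phi_\#\pi,
\]
and we let $\sfd$ be the maximum of the distances of $M$ and $\ell^\infty$. The space $\X$ is
compact, and each sheet $\Phi(\cdot,y)$ is an isometric embedding of $M$. We write $x_j$ for
the $j$-th $\ell^\infty$-coordinate of $x\in\X$.

\begin{lemma}\label{lem:glue}
If $b\in W_i(y)$, then $\Phi(b,y)=\Phi(b,\sigma_iy)$.
\end{lemma}

\begin{proof}
For $j\le i$ the function $a_j$ does not depend on $y_i$, and $a_i(b,y)=0$. For $j>i$ we use
that $t\in D_i$. By \eqref{eq:Dsep} and \eqref{eq:aj}, this gives
$a_j(b,y)=a_j(b,\sigma_iy)=2^{-j}$.
\end{proof}

\begin{proposition}\label{prop:geometry}
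The space $(\X,\sfd,\mm)$ is Ahlfors $(2+\kappa)$-regular and quasiconvex.
\end{proposition}

\begin{proof}
Fix $x=\Phi(b,y)$, with $b=(t,s)$, and $r>0$. Call an index $j$ \emph{coarse} if
$2^{-j}\ge2r$. Suppose that $x'=\Phi(b',y')\in B(x,r)$. Then $\sfd_M(b,b')<r$. If
$y_j'\ne y_j$, then $|x_j-x_j'|=a_j(b,y)+a_j(b',y')$, and so
\begin{equation}\label{eq:differ}
\dist(t,D_j)\le a_j(b,y)<r .
\end{equation}
By \eqref{eq:Dsep}, at most one coarse index satisfies $\dist(t,D_j)<r$. Thus $y'$ agrees with
$y$ at all coarse indices, with at most one exception that is determined by $t$ and $r$.

\textsc{Step 1} (Ahlfors regularity):
The set of such $y'$ has $\nu$-measure at most $8r$. Hence $\mm(B(x,r))\le Cr^{2+\kappa}$.
For the reverse bound let $r\le1$, and choose $k$ with $2^{-k}<r\le2^{1-k}$. If
$\sfd_M(b,b')<r$ and $y_j'=y_j$ for all $j\le k$, then by \eqref{eq:aj}
\[
\sfd(x,\Phi(b',y'))\le\max\{\sfd_M(b,b'),2^{-k}\}<r .
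\]
Therefore $\mm(B(x,r))\ge C^{-1}r^{1+\kappa}2^{-k}\ge(2C)^{-1}r^{2+\kappa}$.

\textsc{Step 2} (Quasiconvexity):
For any $\tilde y\in Y$ and any $j$, the points $\Phi(b,\tilde y)$ and
$\Phi(b,\sigma_j\tilde y)$ are joined by a curve of length at most $Ca_j(b,\tilde y)$. Indeed,
$M$ is quasiconvex, so we can travel in the first sheet to a nearest point of $W_j(\tilde y)$
and, by Lemma \ref{lem:glue}, return in the second sheet.

Now let $x'=\Phi(b',y')\ne x$ and $r=2\sfd(x,x')$. We change the coordinates in which $y$
differs from $y'$ one at a time, in increasing order. If a coarse index occurs, it is the
first one, and by \eqref{eq:differ} the corresponding curve has length at most $Cr$. By
\eqref{eq:aj}, the other curves have total length at most
$C\sum_{2^{-j}<2r}2^{-j}\le4Cr$. Since $\Phi$ is continuous, their concatenation joins $x$ to
$\Phi(b,y')$. We continue in the sheet of $y'$ to $x'$, which adds at most $Cr$ to the length.
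\end{proof}

\subsection{Sobolev functions and the gluing}

For $1<p<\infty$, let $\mathcal W^p$ be the space of functions $V\in L^p(\pi)$ whose weak
derivative $\partial_tV$ belongs to $L^p(\pi)$, with the norm
$\|V\|_{L^p(\pi)}+\|\partial_tV\|_{L^p(\pi)}$. It is reflexive. For almost every
$\omega=(s,y)$ the function $V(\cdot,\omega)$ belongs to $W^{1,p}(0,1)$, and we always use its
continuous representative on $[0,1]$. For each fixed $t$, the map $V\mapsto V(t,\cdot)$ is
then bounded and linear from $\mathcal W^p$ to $L^p(\mu\otimes\nu)$.

\begin{lemma}\label{lem:slice}
Let $1<p<\infty$ and $v\in W^{1,p}(\X)$. Then $V=v\circ\Phi$ belongs to $\mathcal W^p$, and
$\|V\|_{\mathcal W^p}\le\|v\|_{W^{1,p}(\X)}$. Moreover, for every $j$ and every $t\in D_j$,
\begin{equation}\label{eq:match}
V(t,s,y)=V(t,s,\sigma_jy)\qquad\text{for almost every }(s,y)\text{ with }(t,s,y)\notin U_j .
\end{equation}
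\end{lemma}

\begin{proof}
Let $v_k$ be Lipschitz functions with $v_k\to v$ and $\lipa v_k\rightharpoonup g$ in
$L^p(\mm)$, and set $V_k=v_k\circ\Phi$. Since the sheets are isometric embeddings,
$|\partial_tV_k|\le(\lipa v_k)\circ\Phi$ almost everywhere. Composition with $\Phi$ is an
isometry from $L^p(\mm)$ into $L^p(\pi)$. Hence $(V_k)$ is bounded in $\mathcal W^p$, it
converges weakly to $V$, and $|\partial_tV|\le g\circ\Phi$. This proves the norm bound. By
Lemma \ref{lem:glue}, each $V_k$ satisfies \eqref{eq:match}. This condition defines a closed
linear subspace of $\mathcal W^p$, so it passes to the weak limit.
\end{proof}

\subsection{Failure of the extension property}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Proposition \ref{prop:geometry} and compactness, the length distance of $\X$ is geodesic
and lies between $\sfd$ and $C\sfd$. Passing to it preserves Ahlfors regularity, changes the
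Sobolev norms by bounded factors, and does not decrease diameters. It is therefore enough to
prove the statement about extensions for the distance $\sfd$.

Let $G\subset\X$ be closed with $\diam G<1$. Suppose that there is a bounded extension
operator from $W^{1,q}(G)$ to $W^{1,p}(\X)$, where $1<p\le q<\infty$. We show that
$\mm(G)=0$. We may assume that $G$ is not empty. Let $K=\Phi^{-1}(G)$, which is a compact
subset of $Z$.

\textsc{Step 1} (Test functions):
By compactness and (U1), for each $k$ there is $j_k\ge k$ such that
\begin{equation}\label{eq:Ujk}
K\subset U_{j_k}\subset\{z\in Z:\dist(z,K)<1/k\}.
\end{equation}
Let $\psi_k$ be given by Lemma \ref{lem:carpet} with $N=N_{j_k}$ and $\eta=2^{-k}$. If
$(t,s,y)\in K$ and $s\in\spt\psi_k$, then $s\notin N_{j_k}$ and $(t,s,y)\in U_{j_k}$, so
$(t,s)\notin W_{j_k}(y)$. By compactness there is $c_k>0$ such that $a_{j_k}\ge c_k$ at all
these points. Define a Lipschitz function on $\X$ by
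\[
u_k(x)=\psi_k(s)\,\max\{-1,\min\{1,2x_{j_k}/c_k\}\},
\]
where $s$ is the $S$-coordinate of $x$. Then
\begin{equation}\label{eq:uk}
u_k(\Phi(t,s,y))=(-1)^{y_{j_k}}\psi_k(s)\qquad\text{for }(t,s,y)\in K .
\end{equation}
Near a point of $G$, either $u_k$ vanishes identically or its second factor is constant and
equal to $\pm1$. Thus $\lipa u_k(x)\le\lipa\psi_k(s)$ on $G$, and
$\|u_k\|_{W^{1,q}(G)}\le2$.

\textsc{Step 2} (The odd part of the extension):
Let $v_k$ be the extension of $u_k|_G$. Set $V_k=v_k\circ\Phi$ and
\[
w_k(t,s,y)=\frac{(-1)^{y_{j_k}}}2\big(V_k(t,s,y)-V_k(t,s,\sigma_{j_k}y)\big).
\]
The maps $\sigma_j$ preserve $\pi$. Lemma \ref{lem:slice} and \eqref{eq:uk} therefore give the
following properties.
\begin{enumerate}
\item[(a)] The sequence $(w_k)$ is bounded in $\mathcal W^p$.
\item[(b)] For almost every $\omega=(s,y)$, we have $w_k(t,\omega)=0$ whenever
$t\in D_{j_k}$ and $(t,\omega)\notin U_{j_k}$.
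\item[(c)] We have $w_k=\psi_k(s)$ almost everywhere on $K\cap\sigma_{j_k}(K)$.
\end{enumerate}
The set $K$ can be approximated in measure by elementary sets, each of which is invariant
under $\sigma_j$ for large $j$. Hence $\pi(K\setminus\sigma_j(K))\to0$ as $j\to\infty$. By (c)
and the choice of $\psi_k$, after passing to a subsequence we may assume that
\begin{equation}\label{eq:toone}
w_k\to1\qquad\text{almost everywhere on }K .
\end{equation}

\textsc{Step 3} (Passing to the limit on fibres):
Write $K_\omega=\{t:(t,\omega)\in K\}$. By (a) and Fatou's lemma, for almost every $\omega$,
\[
\liminf_{k\to\infty}\|w_k(\cdot,\omega)\|_{W^{1,p}(0,1)}<\infty .
\]
Fix such an $\omega$ for which, in addition, (b) holds for all $k$ and \eqref{eq:toone} holds
at almost every point of $K_\omega$. Since $p>1$, a subsequence of $w_k(\cdot,\omega)$
converges uniformly on $[0,1]$ to a continuous function $w$. By \eqref{eq:toone}, $w=1$ almost
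everywhere on $K_\omega$.

Let $t\notin K_\omega$, and choose $t_k\in D_{j_k}$ with $t_k\to t$. Since $K$ is closed,
\eqref{eq:Ujk} shows that $(t_k,\omega)\notin U_{j_k}$ for large $k$. By (b) we have
$w_k(t_k,\omega)=0$, and so $w(t)=0$.

Thus the characteristic function of $K_\omega$ agrees almost everywhere with a continuous
function on $[0,1]$. Consequently $\mathcal L^1(K_\omega)$ is $0$ or $1$. The second value is
excluded, because $\diam K_\omega\le\diam G<1$. By Fubini's theorem, $\mm(G)=\pi(K)=0$.
\end{proof}

\begin{remark}
In this space no nonempty open set $O$ with $\diam O<1$ and $\mm(\partial O)=0$ is a
$W^{1,p}$-extension set for $1<p<\infty$. Indeed, restriction from $W^{1,p}(\overline O)$ to
$W^{1,p}(O)$ does not increase the norm, so $\overline O$ would be an extension set as well;
compare \cite[Section 3]{CKLR}.
\end{remark}

Example \ref{ex:open} rules out approximation by open extension sets in general, but its
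measure is not doubling. The following case is not covered by our arguments.

\begin{question}
Let $1<p<\infty$. Does the space of Theorem \ref{thm:p} contain open $W^{1,p}$-extension sets
of diameter less than one whose boundary has positive measure?
\end{question}

\end{document}
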